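\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\da}{\downarrow}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Sharp inequalities on the fuzzy sphere]{Rearrangement, conformal identities and sharp Hardy--Littlewood--Sobolev inequalities on the fuzzy sphere}
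\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Lieb's sharp Hardy--Littlewood--Sobolev inequality on the two-sphere holds on the fuzzy sphere, with Schatten norms in place of $L^p$ norms. The constant is the classical one for every matrix size and every exponent, and the only optimizers are the multiples of the identity.
The proof combines a rearrangement inequality for matrices with a discrete identity of Kazdan--Warner type.
As consequences we obtain, for every spin, sharp Sobolev, logarithmic Sobolev and Onofri inequalities, as well as the optimal hypercontractivity times and entropy decay rates of the heat and Poisson semigroups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many sharp functional inequalities on the sphere $S^2$ descend from a single one, the Hardy--Littlewood--Sobolev (HLS) inequality in the form due to Lieb \cite{Lieb83}. Two features of the sphere enter into Lieb's proof:
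\begin{enumerate}
\item symmetric decreasing rearrangement, which reduces the problem to monotone functions of the latitude;
\item invariance under the conformal group, which identifies the optimizers.
\end{enumerate}
Here we find substitutes for (1) and (2) on the \emph{fuzzy sphere} \cite{Hop82,Mad92}, and we use them to determine the sharp constants in the corresponding non-commutative inequalities. For the classical consequences of Lieb's theorem we refer to \cite{Bec92,Bec93,CL92}, and for other approaches to some of them to \cite{BVV91,MW82,Ono82}.

The fuzzy sphere is the algebra $\cA=\M_N(\C)$, equipped with the normalized trace and the Laplacian $\Delta A=\sum_{a=1}^3[J_a,[J_a,A]]$, where $J_1,J_2,J_3$ generate the irreducible representation of $SU(2)$ on $\C^N$. The eigenvalues of $\Delta$ are $l(l+1)$ for $0\le l\le N-1$, with the same multiplicities as on $S^2$. The semigroup $e^{-t\Delta}$ describes a spin subject to isotropic random rotations.

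Write $A_l$ for the component of $A$ in the $l$-th eigenspace, and for $1<p<\infty$ set
\begin{equation}\label{eq:gamma}
\gamma_l(p)=\prod_{i=1}^{l}\frac{i+1-2/p}{i-1+2/p}\ ,\qquad \gamma_0(p)=1\ .
\end{equation}
Our main result, Theorem~\ref{thm:HLS}, asserts that for every $N\geq2$ and every $A\in\cA$,
\begin{equation}\label{eq:main}
\sum_{l=0}^{N-1}\gamma_l(p)\|A_l\|_2^2\le\|A\|_p^2\qquad(1<p<2)\ ,
\end{equation}
and that the reverse inequality holds for $2<p<\infty$. For functions on $S^2$ and their expansions in spherical harmonics, \eqref{eq:main} is Lieb's inequality, with exactly the same coefficients.

Let us describe the earlier work. On flat quantum phase space, Sobolev and HLS inequalities in Schatten norms were proved by Lafleche \cite{Laf24}, together with estimates on the optimal constants. Sharp logarithmic Sobolev inequalities are known for Clifford algebras \cite{CL93} and unital qubit semigroups \cite{King14}. They have recently been obtained for free groups, free orthogonal quantum groups and quantum tori by means of third-moment estimates; see \cite{Yao26} and the references given there. For Lindblad generators built from representations of $SU(2)$, entropy decay has been studied in \cite{CJ22,GG22,GR22}. In particular, one can transfer estimates from the heat kernel of the group. This gives rates that are uniform in $N$, but they are limited by the spectral gap of the group, which equals $3/4$ in our normalization, whereas the gap of $\Delta$ is $2$.

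For $N=2$ and self-adjoint $A$, \eqref{eq:main} is the classical two-point inequality. To our knowledge, for $N\ge3$ neither \eqref{eq:main} nor even the logarithmic Sobolev constant of $\Delta$ has been established before. The standard route to the sphere through coherent states yields \eqref{eq:main} only with additional factors, which are smaller than $1$ for all $l\geq1$ and exponentially small at the top of the spectrum; see Remark~\ref{rem:Husimi}.

Our substitute for (1) is a rearrangement inequality for $e^{-t\Delta}$, proved in Section~\ref{sec:rearr}. It reduces \eqref{eq:main} to a statement about a birth and death chain. Its key step is the majorization property of the spin cloning channel, found by Lieb and Solovej \cite{LS14} for pure inputs and by Abreu \cite{Abr26} for inputs of arbitrary spectrum. The bosonic counterpart is due to De Palma, Trevisan and Giovannetti \cite{DTG16}.

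The main difficulty concerns (2), since \eqref{eq:main} has no conformal invariance. We show in Section~\ref{sec:conformal} that an exact identity nevertheless survives. When it is applied to a solution of the Euler--Lagrange equation, it says that a weighted sum of errors in the trapezoidal rule must vanish. For a monotone solution all these errors have the same sign, so the solution is constant. The proof of \eqref{eq:main} is completed in Section~\ref{sec:HLS}, and its consequences are derived in Section~\ref{sec:functional}.

All our results concern a single spin. For $N=2$, hypercontractivity is stable under tensor products \cite{King14}. Our method does not decide whether this is so for larger $N$.

\subsection{Notation}

We fix an integer $N\ge2$ and set $j=(N-1)/2$. On $\cA=\M_N(\C)$ we use the normalized trace $\tau=N^{-1}\Tr$, the inner product $\ip{A,B}=\tau[A^*B]$, and the norms $\|A\|_p=\tau[|A|^p]^{1/p}$, where $|A|=(A^*A)^{1/2}$. The identity matrix is $\one$, the identity map on $\cA$ is $I$, and $p'=p/(p-1)$. For $A\geq0$ we write
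\[
\Ent(A)=\tau[A\log A]-\tau[A]\log\tau[A]\ .
\]

Let $e_0,\dots,e_{N-1}$ be the standard basis of $\C^N$. We denote by $\cD$ the real diagonal matrices, which we identify with vectors $f=(f_0,\dots,f_{N-1})$, and by $\cD_\da$ the cone of those with $f_0\ge\dots\ge f_{N-1}$. For self-adjoint $A$, the \emph{rearrangement} $A^\da$ is the element of $\cD_\da$ with the same eigenvalues as $A$, counted with multiplicity.

\section{Markov semigroups on the fuzzy sphere}\label{sec:semigroups}

Set $c_k=k(N-k)$ for $0\le k\le N$, so that $c_0=c_N=0$. The spin matrices $J_3$ and $J_\pm=J_1\pm iJ_2$ are given by
\[
J_3e_k=(j-k)e_k\ ,\qquad J_-e_{k-1}=\sqrt{c_k}\,e_k\ ,\qquad J_+=J_-^*\ .
\]
They satisfy $[J_1,J_2]=iJ_3$ and its cyclic permutations, and $\sum_aJ_a^2=j(j+1)\one$. Hence
\begin{equation}\label{eq:Lindblad}
\Delta A=2j(j+1)A-2\sum_{a=1}^3J_aAJ_a\ .
\end{equation}
Thus $\Delta$ is self-adjoint, and $e^{-t\Delta}$ is unital, trace preserving and completely positive for $t\geq0$.

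By the Clebsch--Gordan decomposition, $\cA$ is the orthogonal sum of spaces $\cA_l$, $0\le l\le N-1$, where $\cA_l$ carries the spin $l$ representation and $\Delta=l(l+1)$ on $\cA_l$. Note that $\cA_0=\C\one$ and $J_3\in\cA_1$.

\subsection{The diagonal subalgebra}

We write $x$ for $J_3$ regarded as an element of $\cD$, so that $x_k=j-k$. Inserting the matrices $J_a$ into \eqref{eq:Lindblad}, we find that $\Delta$ preserves $\cD$, and that
\begin{equation}\label{eq:chain}
(\Delta f)_k=c_k(f_k-f_{k-1})+c_{k+1}(f_k-f_{k+1})\ .
\end{equation}
Here and below, terms containing $c_0$ or $c_N$ are omitted. Summation by parts gives
\begin{equation}\label{eq:form}
\Tr[f\Delta g]=\sum_{k=1}^{N-1}c_k(f_{k-1}-f_k)(g_{k-1}-g_k)\qquad\text{for }f,g\in\cD\ .
\end{equation}
The following description of the eigenvectors is classical.

\begin{lemma}[Diagonal eigenvectors]\label{lem:poly}
Let $\varphi_0,\dots,\varphi_{N-1}\in\cD$ be obtained by orthonormalizing $\one,x,\dots,x^{N-1}$. Then $\varphi_l\in\cA_l$, and $\tau[\varphi_l\,x\,\varphi_m]=0$ unless $|l-m|=1$.
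\end{lemma}

\begin{proof}
We have $c_k=j(j+1)-x_k^2-x_k$ and $c_{k+1}=j(j+1)-x_k^2+x_k$. Therefore \eqref{eq:chain} yields
\[
\Delta x^l=\big(x^2-j(j+1)\big)\big((x+1)^l+(x-1)^l-2x^l\big)+x\big((x+1)^l-(x-1)^l\big)\ ,
\]
which equals $l(l+1)x^l$ plus terms of lower degree. Since $\Delta$ is self-adjoint, $\Delta\varphi_l=l(l+1)\varphi_l$.

If $l\geq m+2$, then $\varphi_l$ is orthogonal to the polynomial $x\varphi_m$ of degree $m+1$, and similarly if $m\geq l+2$. Finally, the spectrum of $x$ is symmetric about $0$. Hence each $\varphi_l$ is even or odd, and $\tau[x\varphi_l^2]=0$.
\end{proof}

\subsection{The Poisson semigroup and Riesz potentials}

\begin{definition}[Degree operator and Riesz potentials]
For $A\in\cA$ and $1<p<\infty$ we set
\[
\Lambda A=\sum_{l=0}^{N-1}l\,A_l\ ,\qquad \Gamma_pA=\sum_{l=0}^{N-1}\gamma_l(p)A_l\ .
\]
We call $(e^{-t\Lambda})_{t\geq0}$ the \emph{Poisson semigroup} and, for $p<2$, we call $\Gamma_p$ a \emph{Riesz potential}.
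\end{definition}

These operators are functions of $\Delta$, so they preserve $\cD$. It follows from \eqref{eq:gamma} that $\gamma_l(p)>0$, that $\gamma_1(p)=p-1$, and that $\Gamma_{p'}=\Gamma_p^{-1}$. Moreover,
\begin{equation}\label{eq:rec}
l\big(\gamma_l(p)-\gamma_{l-1}(p)\big)=\Big(1-\frac2p\Big)\big(\gamma_l(p)+\gamma_{l-1}(p)\big)\qquad\text{for }l\geq1\ .
\end{equation}
If $p<2$, then $\gamma_l(p)<1$ for all $l\geq1$.

\begin{lemma}[Subordination]\label{lem:sub}
For $t>0$ and $1<p<2$, each of the operators $e^{-t\Lambda}$ and $\Gamma_p$ has the form $\int_0^\infty e^{-u\Delta}\dd\nu(u)$ for some probability measure $\nu$. In particular, these operators are unital and completely positive.
\end{lemma}

\begin{proof}
We use the identity
\[
e^{-t\sqrt z}=\frac{t}{2\sqrt\pi}\int_0^\infty u^{-3/2}e^{-t^2/(4u)}e^{-uz}\dd u
\]
with $z=l(l+1)+\frac14=(l+\frac12)^2$. It shows that $e^{-tl}=\int_0^\infty e^{-ul(l+1)}\dd\nu_t(u)$ for a positive measure $\nu_t$ that does not depend on $l$. Taking $l=0$, we see that $\nu_t$ has mass $1$.

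Next, let $s=2-2/p\in(0,1)$. By Euler's beta integral,
\[
\gamma_l(p)=\frac1{B(s,2-2s)}\int_0^1r^l\,r^{s-1}(1-r)^{1-2s}\dd r\ .
\]
Substituting $r=e^{-t}$ exhibits $\Gamma_p$ as an average of the operators $e^{-t\Lambda}$.
\end{proof}

The next lemma is standard. It allows us to restrict attention to positive matrices.

\begin{lemma}[Absolute values]\label{lem:abs}
Let $\Psi:\cA\to\cA$ be completely positive and self-adjoint. For $A\in\cA$ and $q\geq1$,
\[
2\ip{A,\Psi A}\le\ip{|A|,\Psi|A|}+\ip{|A^*|,\Psi|A^*|}\ ,\qquad
\|\Psi A\|_q^2\le\big\|\Psi|A|\big\|_q\,\big\|\Psi|A^*|\big\|_q\ .
\]
\end{lemma}

\begin{proof}
By the polar decomposition, the block matrices
$M_\pm=\left(\begin{smallmatrix}|A^*|&\pm A\\ \pm A^*&|A|\end{smallmatrix}\right)$
are positive. So is the matrix $M'$ obtained by applying $\Psi$ to each block of $M_+$. The first inequality is the statement $\Tr[M_-M']\geq0$. Positivity of $M'$ also implies that $\Psi A=(\Psi|A^*|)^{1/2}C(\Psi|A|)^{1/2}$ for a contraction $C$. The second inequality then follows from H\"older's inequality.
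\end{proof}

\section{Rearrangement of matrices}\label{sec:rearr}

The main result of this section is a matrix analog of the spherical rearrangement inequality of Baernstein and Taylor \cite{BT76}, for the heat kernel.

\begin{theorem}[Rearrangement inequality]\label{thm:rearr}
For all self-adjoint $A,B\in\cA$ and all $t\geq0$,
\begin{equation}\label{eq:rearr}
\ip{A,e^{-t\Delta}B}\le\ip{A^\da,e^{-t\Delta}B^\da}\ .
\end{equation}
The same inequality holds with $e^{-t\Delta}$ replaced by $\Gamma_p$, for $1<p<2$.
\end{theorem}

We shall deduce this from a corresponding inequality for the map
\[
\Phi=I-\frac1\kappa\Delta\ ,\qquad\kappa=N(N+1)\ .
\]
Since $2j(j+1)<\kappa$, formula \eqref{eq:Lindblad} shows that $\Phi$ is unital and completely positive. Let $P_m\in\cD_\da$ be the projection onto the span of $e_0,\dots,e_{m-1}$. It plays the role of a polar cap.

\begin{lemma}[Polar caps are extremal]\label{lem:caps}
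If $P,Q\in\cA$ are orthogonal projections of ranks $m$ and $n$, then
\[
\Tr[P\,\Phi Q]\le\Tr[P_m\,\Phi P_n]\ .
\]
\end{lemma}

The map $T$ in the following proof is a multiple of the cloning channel, and the bound on its eigenvalues is a case of the majorization theorem in \cite{Abr26}. We give a short direct argument.

\begin{proof}
By \eqref{eq:form},
\begin{equation}\label{eq:capvalue}
\Tr[P_m\Phi P_n]=\min\{m,n\}-\delta_{mn}\frac{m(N-m)}{\kappa}\ .
\end{equation}
Since $0\le\Phi Q\le\one$, we have $\Tr[P\Phi Q]\le m$. By symmetry, $\Tr[P\Phi Q]\le n$ as well. This proves the lemma when $m\ne n$.

Suppose that $m=n$. Let $\sigma_a$ be the Pauli matrices, and consider $D=\sum_aJ_a\otimes\sigma_a$ on $\C^N\otimes\C^2$. The commutation relations give $D^2=j(j+1)-D$, so that
\[
\Pi=\frac1N\big(D+j+1\big)
\]
is an orthogonal projection. Set $T(A)=\Pi(A\otimes\one_2)\Pi$. Using $\Tr\sigma_a=0$, $\Tr[\sigma_a\sigma_b]=2\delta_{ab}$ and \eqref{eq:Lindblad}, we obtain $\Tr T(A)=\frac{N+1}N\Tr A$ and
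\begin{equation}\label{eq:TT}
\Tr[T(A)T(B)]=\frac2{N^2}\Big((j+1)^2\Tr[AB]+\sum_a\Tr[AJ_aBJ_a]\Big)=\frac{N+1}N\Tr[A\,\Phi B]\ .
\end{equation}

The eigenvalues of $T(P)$ lie in $[0,1]$, and their sum is $m+m/N$. Under these constraints the sum of their squares is maximized at an extreme point, where at most one eigenvalue lies strictly between $0$ and $1$. Hence $\Tr[T(P)^2]\le m+m^2/N^2$, and the same bound holds for $Q$. By \eqref{eq:TT} and the Cauchy--Schwarz inequality,
\[
\Tr[P\Phi Q]\le\frac N{N+1}\Big(m+\frac{m^2}{N^2}\Big)=m-\frac{m(N-m)}{\kappa}\ ,
\]
which is the value in \eqref{eq:capvalue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rearr}]
Let $a_0\ge\dots\ge a_{N-1}$ be the eigenvalues of $A$. Choose a corresponding orthonormal eigenbasis, and let $Q_m$ project onto the span of its first $m$ vectors. Then
\[
A=a_{N-1}\one+\sum_{m=1}^{N-1}(a_{m-1}-a_m)Q_m\ ,
\]
and $A^\da$ is given by the same formula with $P_m$ in place of $Q_m$. We decompose $B$ in the same way. Since $\Phi$ is unital and trace preserving, the terms of $\ip{A,\Phi B}$ that involve $\one$ are unchanged by rearrangement. The other terms have non-negative coefficients, so Lemma~\ref{lem:caps} gives
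\begin{equation}\label{eq:onestep}
\ip{A,\Phi B}\le\ip{A^\da,\Phi B^\da}\ .
\end{equation}

Next we observe that $\Phi$ preserves $\cD_\da$. Indeed, if $d_k=f_{k-1}-f_k\geq0$ for $1\le k\le N-1$, then \eqref{eq:chain} yields
\[
(\Phi f)_{k-1}-(\Phi f)_k=\Big(1-\frac{2c_k}\kappa\Big)d_k+\frac{c_{k-1}d_{k-1}+c_{k+1}d_{k+1}}\kappa\geq0\ ,
\]
because $2c_k\le N^2/2<\kappa$.

We claim that $\ip{A,\Phi^nB}\le\ip{A^\da,\Phi^nB^\da}$ for all $n\geq0$ and all self-adjoint $A,B$. For $n=0$ this follows from the decomposition above and the bound $\Tr[PQ]\le\min\{\Tr P,\Tr Q\}$ for projections. Assume the claim for some $n$. Set $C=\Phi^nB^\da\in\cD_\da$, and choose a unitary $U$ with $(\Phi A)^\da=U(\Phi A)U^*$. Since $(U^*CU)^\da=C$, the induction hypothesis and \eqref{eq:onestep} give
\[
\ip{A,\Phi^{n+1}B}=\ip{\Phi A,\Phi^nB}\le\ip{(\Phi A)^\da,C}=\ip{A,\Phi(U^*CU)}\le\ip{A^\da,\Phi C}\ .
\]
This proves the claim. Now \eqref{eq:rearr} follows from the expansion $e^{-t\Delta}=e^{-\kappa t}\sum_{n\geq0}\frac{(\kappa t)^n}{n!}\Phi^n$, and the assertion about $\Gamma_p$ follows from Lemma~\ref{lem:sub}.
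\end{proof}

\begin{remark}
Taking $A=B$ in \eqref{eq:rearr} and differentiating at $t=0$, we obtain the P\'olya--Szeg\H{o} inequality $\ip{A^\da,\Delta A^\da}\le\ip{A,\Delta A}$. For a projection $P$ of rank $m$ it becomes the isoperimetric inequality $\Tr[P\Delta P]\geq m(N-m)$.
\end{remark}

\section{A conformal identity for the birth and death chain}\label{sec:conformal}

On $S^2$, testing the Euler--Lagrange equation against a conformal vector field leads to identities of Kazdan--Warner type \cite{KW74}. Such a vector field can be expressed through the commutator of the Laplacian with a coordinate function, and this expression determines the spectrum of conformally covariant operators by a recursion of the form \eqref{eq:rec}; see \cite{BOO96}. We now show that the commutator gives an exact identity on $\cD$ for every $N$.

\begin{proposition}[Conformal identity]\label{prop:KW}
Let $1<q<\infty$, let $u\in\cD$, and set $w=\Gamma_qu$. Then
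\begin{equation}\label{eq:KW}
\sum_{k=1}^{N-1}c_k\Big((u_{k-1}-u_k)(w_{k-1}+w_k)-\frac2q\,(u_{k-1}w_{k-1}-u_kw_k)\Big)=0\ .
\end{equation}
\end{proposition}

\begin{proof}
Let $X:\cD\to\cD$ be multiplication by $x$. We compute $\ip{w,[\Delta,X]u}$ in two ways.

First, write $u=\sum_l\widehat u_l\varphi_l$, and set $\gamma_l=\gamma_l(q)$ and $a_l=\tau[\varphi_lx\varphi_{l-1}]$. The eigenvalues of $\Delta$ on $\cA_l$ and $\cA_{l-1}$ differ by $2l$, so Lemma~\ref{lem:poly} gives
\begin{align*}
\ip{w,Xu}&=\sum_{l=1}^{N-1}(\gamma_l+\gamma_{l-1})\,a_l\widehat u_l\widehat u_{l-1}\ ,\\
\ip{w,[\Delta,X]u}&=\sum_{l=1}^{N-1}2l(\gamma_l-\gamma_{l-1})\,a_l\widehat u_l\widehat u_{l-1}\ .
\end{align*}
By \eqref{eq:rec}, the second sum is $2(1-2/q)$ times the first. Equivalently,
\begin{equation}\label{eq:KW2}
\ip{w,2Xu-[\Delta,X]u}=\frac2q\,\ip{w,2Xu}\ .
\end{equation}

Second, since $x_{k\pm1}=x_k\mp1$, formula \eqref{eq:chain} gives $([\Delta,X]u)_k=c_{k+1}u_{k+1}-c_ku_{k-1}$. Moreover, $2x_k=c_{k+1}-c_k$. Therefore
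\[
(2Xu-[\Delta,X]u)_k=c_k(u_{k-1}-u_k)+c_{k+1}(u_k-u_{k+1})\ .
\]
Inserting these expressions and shifting indices, we obtain
\begin{align*}
N\ip{w,2Xu-[\Delta,X]u}&=\sum_{k=1}^{N-1}c_k(u_{k-1}-u_k)(w_{k-1}+w_k)\ ,\\
N\ip{w,2Xu}&=\sum_{k=1}^{N-1}c_k(u_{k-1}w_{k-1}-u_kw_k)\ .
\end{align*}
Thus \eqref{eq:KW2} is the desired identity.
\end{proof}

\begin{corollary}[Rigidity of monotone solutions]\label{cor:rigid}
Let $q>2$ and $\alpha>0$. If $u\in\cD_\da$ is non-negative and satisfies $\Gamma_qu=\alpha u^{q-1}$, then $u$ is a multiple of $\one$.
\end{corollary}

\begin{proof}
With $w=\alpha u^{q-1}$, the identity \eqref{eq:KW} reads $\sum_{k=1}^{N-1}c_kR(u_{k-1},u_k)=0$, where
\[
R(a,b)=(a-b)\frac{a^{q-1}+b^{q-1}}2-\int_b^ar^{q-1}\dd r\ .
\]
Since $r\mapsto r^{q-1}$ is strictly convex on $[0,\infty)$, we have $R(a,b)>0$ whenever $a>b\geq0$. As $c_k>0$ and $u_{k-1}\geq u_k$ for $1\le k\le N-1$, all entries of $u$ must be equal.
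\end{proof}

\begin{remark}
On $S^2$ the chain rule holds exactly, and the quantity corresponding to $R$ vanishes identically. The identity then carries no information, in agreement with the existence of non-constant monotone solutions, namely the conformal factors. For finite $N$ these solutions are excluded by the failure of the chain rule.
\end{remark}

\section{Sharp Hardy--Littlewood--Sobolev inequalities}\label{sec:HLS}

We can now prove our main result.

\begin{theorem}[Sharp HLS inequality]\label{thm:HLS}
For every $N\geq2$ and every $A\in\M_N(\C)$,
\begin{align}
\ip{A,\Gamma_pA}&\le\|A\|_p^2\qquad\text{if }1<p<2\ ,\label{eq:HLS}\\
\ip{A,\Gamma_pA}&\geq\|A\|_p^2\qquad\text{if }2<p<\infty\ .\label{eq:Sob}
\end{align}
In both cases, equality holds if and only if $A$ is a multiple of $\one$.
\end{theorem}

\begin{proof}
Multiples of $\one$ clearly give equality. Let $1<p<2$ and $q=p'$, and set
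\[
\mu=\max\{\ip{A,\Gamma_pA}:\ A\in\cA,\ \|A\|_p=1\}\geq1\ .
\]
Let $A$ be any maximizer. The matrices $|A|$ and $|A^*|$ have the same norm as $A$, so Lemmas~\ref{lem:sub} and~\ref{lem:abs} show that both are maximizers. By Theorem~\ref{thm:rearr}, so is $f=|A|^\da$.

In particular, $f$ maximizes $\ip{g,\Gamma_pg}$ over all $g\in\cD$ with $\tau[|g|^p]=1$, without any restriction on the sign of $g$. Since $p>1$, this constraint is continuously differentiable with non-vanishing gradient. Hence $\Gamma_pf$ is a multiple of $f^{p-1}$, and pairing with $f$ identifies the multiplier:
\[
\Gamma_pf=\mu f^{p-1}\ .
\]
Set $u=f^{p-1}$. Then $u\in\cD_\da$, $u\geq0$ and $f=u^{q-1}$. Since $\Gamma_q=\Gamma_p^{-1}$, we have $\Gamma_qu=\mu^{-1}u^{q-1}$. Corollary~\ref{cor:rigid} implies that $f=\one$. Thus $\mu=1$, which proves \eqref{eq:HLS}.

We have also shown that $|A|=\one$ for every maximizer $A$. Therefore
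\[
\sum_l\|A_l\|_2^2=1=\sum_l\gamma_l(p)\|A_l\|_2^2\ .
\]
Since $\gamma_l(p)<1$ for $l\geq1$, it follows that $A=A_0$.

Finally, let $p>2$ and $A\ne0$. Choose $B$ with $\|B\|_{p'}=1$ and $\ip{B,A}=\|A\|_p$. By the Cauchy--Schwarz inequality and \eqref{eq:HLS} for the exponent $p'$,
\[
\|A\|_p^2\le\ip{B,\Gamma_{p'}B}\,\ip{A,\Gamma_pA}\le\ip{A,\Gamma_pA}\ .
\]
If equality holds, then $B$ is a multiple of $\one$ and $A$ is a multiple of $\Gamma_{p'}B$. Hence $A$ is a multiple of $\one$.
\end{proof}

The theorem can be stated in the familiar integral form. Let $\omega$ be the uniform probability measure on $S^2$. The Wigner function $W_A$ of $A\in\cA$ is its image under the Stratonovich--Weyl map \cite{VG89}. We only need to know that this map is an isometry into $L^2(\omega)$ sending $\cA_l$ to the spherical harmonics of degree $l$.

\begin{corollary}[HLS inequality for Wigner functions]\label{cor:Wigner}
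Let $0<\lambda<2$ and $p=4/(4-\lambda)$. For all $A,B\in\cA$,
\[
\bigg|\iint_{S^2\times S^2}\frac{\overline{W_A(\xi)}\,W_B(\eta)}{|\xi-\eta|^\lambda}\dd\omega(\xi)\dd\omega(\eta)\bigg|\le\frac{2^{1-\lambda}}{2-\lambda}\,\|A\|_p\|B\|_p\ ,
\]
and the constant is attained at $A=B=\one$.
\end{corollary}

\begin{proof}
By the Funk--Hecke formula, the kernel $|\xi-\eta|^{-\lambda}$ acts on spherical harmonics of degree $l$ as multiplication by $\frac{2^{1-\lambda}}{2-\lambda}\gamma_l(p)$; see \cite{Bec93}. The integral therefore equals $\frac{2^{1-\lambda}}{2-\lambda}\ip{A,\Gamma_pB}$. Now apply the Cauchy--Schwarz inequality and \eqref{eq:HLS}.
\end{proof}

\begin{remark}[Comparison with classical symbols]\label{rem:Husimi}
The corollary does not follow by applying Lieb's inequality to $W_A$, because $\|W_A\|_{L^p(\omega)}$ can exceed $\|A\|_p$. For example, if $N=2$ and $A=\operatorname{diag}(2,0)$, then $W_A(\xi)=1+\sqrt3\,\xi_3$ changes sign, and this happens for $p$ close to $1$.

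The Husimi function of $A$ does have $L^p$ norm at most $\|A\|_p$. However, applying Lieb's inequality to it gives \eqref{eq:main} only with $\gamma_l(p)$ replaced by $b_l\gamma_l(p)$, where
\[
b_l=\frac{(N-1)!\,N!}{(N-1-l)!\,(N+l)!}
\]
are the eigenvalues of the Berezin transform. Here $b_1=(N-1)/(N+1)$, and $b_{N-1}$ is exponentially small in $N$.
\end{remark}

\section{Functional inequalities}\label{sec:functional}

We now derive the matrix versions of the classical consequences of Lieb's inequality. The limiting arguments are those of Beckner \cite{Bec92,Bec93} and of Carlen and Loss \cite{CL92}.

To check optimality we shall use the matrices $A_\varepsilon=\one+\varepsilon\varphi_1$. Since $\varphi_1\in\cA_1$ has mean $0$ and norm $1$, as $\varepsilon\to0$ we have
\begin{equation}\label{eq:test}
\begin{gathered}
\|A_\varepsilon\|_p^2=1+(p-1)\varepsilon^2+o(\varepsilon^2)\ ,\\
\Ent(A_\varepsilon)=\tfrac12\varepsilon^2+o(\varepsilon^2)\ ,\qquad
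\Ent(A_\varepsilon^2)=2\varepsilon^2+o(\varepsilon^2)\ .
\end{gathered}
\end{equation}

\begin{theorem}[Sobolev and logarithmic Sobolev inequalities]\label{thm:Sobolev}
For $A\in\cA$ and $p\in[1,2)\cup(2,\infty)$,
\begin{equation}\label{eq:BVV}
\frac{\|A\|_p^2-\|A\|_2^2}{p-2}\le\frac12\ip{A,\Delta A}\ .
\end{equation}
Moreover, with $h_l=1+\frac12+\dots+\frac1l$,
\begin{equation}\label{eq:LSI}
\Ent(|A|^2)\le2\sum_{l=1}^{N-1}h_l\|A_l\|_2^2\le2\ip{A,\Lambda A}\le\ip{A,\Delta A}\ .
\end{equation}
For every $N$, none of these upper bounds remains valid after multiplication by a constant smaller than $1$.
\end{theorem}

\begin{proof}
Let $p>1$ and $s=2/p$, and set $\beta_l(p)=s\,\gamma_{l-1}(p)/(l-1+s)$ for $l\geq1$. By \eqref{eq:gamma},
\[
\gamma_l(p)-\gamma_{l-1}(p)=(p-2)\beta_l(p)\ ,\qquad\beta_1(p)=1\ ,\qquad
\frac{\beta_{l+1}(p)}{\beta_l(p)}=\frac{l+1-s}{l+s}\le\frac{l+1}l\ .
\]
Thus $\beta_l(p)\le l$, and $\beta_l(2)=1/l$. For $p\neq2$, both cases of Theorem~\ref{thm:HLS} can be written as
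\begin{equation}\label{eq:both}
\frac{\|A\|_p^2-\|A\|_2^2}{p-2}\le\sum_{l=1}^{N-1}\big(\beta_1(p)+\dots+\beta_l(p)\big)\|A_l\|_2^2\ .
\end{equation}
The coefficient of $\|A_l\|_2^2$ is at most $l(l+1)/2$. This proves \eqref{eq:BVV} for $p>1$, and the case $p=1$ follows by continuity.

As $p\to2$, the left side of \eqref{eq:both} tends to $\frac12\Ent(|A|^2)$, and the coefficients on the right tend to $h_l$. Since $h_l\le l\le l(l+1)/2$, we obtain \eqref{eq:LSI}. Optimality follows from \eqref{eq:test}.
\end{proof}

The endpoint $p=1$ of Theorem~\ref{thm:HLS} gives a lower bound on the relative entropy with respect to the tracial state. Its dual is the analog of Onofri's inequality \cite{Ono82}.

\begin{theorem}[Logarithmic HLS and Onofri inequalities]\label{thm:Onofri}
If $\rho\geq0$ and $\tau[\rho]=1$, then
\begin{equation}\label{eq:logHLS}
\sum_{l=1}^{N-1}\frac{\|\rho_l\|_2^2}{l(l+1)}\le\tau[\rho\log\rho]\ .
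\end{equation}
If $H\in\cA$ is self-adjoint, then
\begin{equation}\label{eq:Onofri}
\log\tau[e^H]\le\tau[H]+\frac14\ip{H,\Delta H}\ .
\end{equation}
The constants are optimal for every $N$.
\end{theorem}

\begin{proof}
Apply \eqref{eq:HLS} to $\rho$, subtract $\|\rho_0\|_2^2=1$, and divide by $p-1$. As $p\downarrow1$, we have $(\|\rho\|_p^2-1)/(p-1)\to2\tau[\rho\log\rho]$. For $l\geq1$,
\[
\frac{\gamma_l(p)}{p-1}\to\prod_{i=2}^l\frac{i-1}{i+1}=\frac2{l(l+1)}\ .
\]
This proves \eqref{eq:logHLS}. Taking $\rho=e^H/\tau[e^H]$, we then obtain
\[
\log\tau[e^H]=\tau[\rho H]-\tau[\rho\log\rho]\le\tau[H]+\sum_{l\geq1}\Big(\ip{\rho_l,H_l}-\frac{\|\rho_l\|_2^2}{l(l+1)}\Big)\ .
\]
Each summand is at most $\frac14l(l+1)\|H_l\|_2^2$, which gives \eqref{eq:Onofri}. Optimality follows by taking $\rho=A_\varepsilon$ and $H=\varepsilon\varphi_1$.
\end{proof}

We conclude with the analogs of the theorems of Mueller and Weissler \cite{MW82} for the heat semigroup and of Beckner \cite{Bec92} for the Poisson semigroup. Given \eqref{eq:LSI}, the proof is Gross's argument \cite{Gro75} in its non-commutative form \cite{OZ99}, which we recall briefly.

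\begin{theorem}[Optimal hypercontractivity and entropy decay]\label{thm:hyper}
Let $G=\Lambda$ or $G=\frac12\Delta$, and let $1<p\le q<\infty$ and $t\geq0$. Then
\[
\|e^{-tG}A\|_q\le\|A\|_p\ \text{ for all }A\in\cA\quad\text{if and only if}\quad e^{-2t}\le\frac{p-1}{q-1}\ .
\]
Moreover, $\Ent(e^{-tG}\rho)\le e^{-2t}\Ent(\rho)$ for all $\rho\geq0$, and the rate $2$ is optimal.
\end{theorem}

\begin{proof}
Since $e^{-tG}A_\varepsilon=A_{e^{-t}\varepsilon}$, the necessity of the condition on $t$ and the optimality of the rate follow from \eqref{eq:test}.

Let $B=\sum_ib_iE_i$ be the spectral decomposition of a positive definite matrix. The semigroup $e^{-tG}$ preserves positivity, so $m_{ik}=-\tau[E_i\,GE_k]\geq0$ for $i\ne k$. As $G$ is self-adjoint and $G\one=0$, for real functions $f$ and $g$ we have
\[
\ip{f(B),Gg(B)}=\frac12\sum_{i\ne k}m_{ik}\big(f(b_i)-f(b_k)\big)\big(g(b_i)-g(b_k)\big)\ .
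\]
For $a,b>0$ and $r>1$, the Cauchy--Schwarz inequality gives
\[
(a^{r-1}-b^{r-1})(a-b)\geq\frac{4(r-1)}{r^2}(a^{r/2}-b^{r/2})^2\ .
\]
Combining these facts with \eqref{eq:LSI}, we find
\begin{equation}\label{eq:SV}
\ip{B^{r-1},GB}\geq\frac{4(r-1)}{r^2}\ip{B^{r/2},GB^{r/2}}\geq\frac{2(r-1)}{r^2}\Ent(B^r)\ .
\end{equation}

Now let $A$ be positive definite, and set $B=e^{-tG}A$ and $r=1+(p-1)e^{2t}$. Then
\[
\frac{\mathrm d}{\mathrm dt}\log\|B\|_r=\frac1{\tau[B^r]}\Big(\frac{2(r-1)}{r^2}\Ent(B^r)-\ip{B^{r-1},GB}\Big)\le0\ .
\]
Hence $\|e^{-tG}A\|_q\le\|A\|_p$ whenever $q\le r$. This extends to $A\geq0$ by continuity, and to all $A\in\cA$ by Lemma~\ref{lem:abs}.

Finally, divide \eqref{eq:SV} by $r-1$ and let $r\downarrow1$. Since $\ip{\one,GB}=0$, this gives $\ip{\log B,GB}\geq2\Ent(B)$. For $B=e^{-tG}\rho$ with $\rho$ positive definite, the left side equals $-\frac{\mathrm d}{\mathrm dt}\Ent(B)$. The entropy bound follows from Gronwall's inequality, and it extends to $\rho\geq0$ by continuity.
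\end{proof}

\end{document}
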